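\documentclass[11pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb,enumerate,booktabs,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\ind}{in}
\DeclareMathOperator{\cost}{cost}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{frontmatter}
\title{Forts, fractional cuts, and approximating the zero forcing number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $\eps>0$, a deterministic polynomial-time algorithm is given that finds a zero forcing set of size $O(n^{\eps})\Z(G)$ in any graph $G$ of order $n$. The best ratio previously available was $n^{1/2+o(1)}$. Transversals of the fort hypergraph are encoded as acyclic orientations, which are built recursively from fractional relaxations and their duals. The same ratio is obtained for skew zero forcing, zero forcing in digraphs, minimum imbalance, and power domination in graphs of bounded degree.
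\end{abstract}
\end{frontmatter}

\section{Introduction}

In this paper we show that the zero forcing number can be approximated in polynomial time within any fixed positive power of the order of the graph. In \emph{zero forcing}, some vertices of a graph $G$ start out filled, and a filled vertex with exactly one unfilled neighbor may fill that neighbor. A starting set from which every vertex eventually gets filled is a \emph{zero forcing set}, and the least size of such a set is the \emph{zero forcing number} $\Z(G)$. This parameter bounds the maximum nullity of $G$ \cite{aim}, and it counts the inputs needed for strong structural control of a network \cite{MZC}.

Computing $\Z(G)$ is NP-hard \cite{Aazami}; see \cite{GHN} for its parameterized complexity. The closest earlier work on approximation is by B.~Cameron, Janssen, Mathew and Zhang. It packs disjoint obstructions, as Aazami and Stilp \cite{AS} had done for power domination.

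\begin{theorem}{\rm\cite{CJMZ}}\label{t:old}
Given a graph $G$ and a path decomposition of width $w$, a zero forcing set of size at most $(w+1)\Z(G)$ can be found in polynomial time.
\end{theorem}

Pathwidth is at most $\Z(G)$ \cite{param} and can be approximated within a polylogarithmic factor \cite{FHL}. So Theorem \ref{t:old} yields a zero forcing set of size at most $\min\{n,\Z(G)^2\log^{O(1)}n\}$, which gives the ratio $n^{1/2+o(1)}$. To our knowledge no smaller exponent has been achieved, and the following question has been open.

\begin{question}\label{q:main}
What is the infimum of the numbers $\eps>0$ for which $\Z(G)$ can be approximated within $O(n^\eps)$ in polynomial time? In particular, is some polynomial factor unavoidable?
\end{question}

We prove that the infimum is zero.

\begin{theorem}\label{t:main}
For every $\eps>0$ there is a deterministic polynomial-time algorithm that, given a graph $G$ of order $n$, finds a zero forcing set of size $O(n^\eps)\Z(G)$.
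\end{theorem}

Our starting point is the description of zero forcing by its obstructions. A \emph{fort} is a nonempty set $F\subseteq V(G)$ such that no vertex outside $F$ has exactly one neighbor in $F$.

\begin{theorem}{\rm\cite{BFH}}\label{t:fort}
The zero forcing sets of $G$ are exactly the sets that meet all forts of $G$.
\end{theorem}

T.~Cameron, Hogben, Kenter, Mojallal and Schuerger \cite{CHKMS} used this to treat $\Z(G)$ as a hypergraph transversal number, relaxed the problem to a linear program, and drew conclusions about $\Z(G)$ from the relaxation and its dual. Their goal was to bound $\Z$ on Cartesian products, and they did not consider approximation. Our approach to Question \ref{q:main} also uses linear programming duality. Forts turn the problem into one about orientations (Proposition \ref{p:encode}), which we then relax and dualize. We do not round their parameter $\Z^*(G)$ itself. Instead, the dual solution of our linear program (Lemma \ref{l:slice}) plays the role of a fractional set of initially filled vertices that carries out a coarse version of the forcing process.

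In outline, divide an optimal process into $r$ consecutive periods, where $r$ is a large constant. Either the graph falls apart cheaply into very small pieces, or the periods can be predicted from a list of bounded length. In the second case the linear program divides the graph into slabs that nearly agree with the periods. On the correctly placed vertices, the total optimum grows by a factor independent of $r$. The few misplaced vertices can be very expensive, so the recursion is allowed to leave an initial and a final part of each slab unsolved, and these parts are repaired afterwards.

Further results of the paper are as follows.
\begin{itemize}
\item An $O(n^\eps)$-approximation for the acyclic orientation whose in-degrees are nearest to prescribed values (Theorem \ref{t:orient}).
\item The same ratio for skew zero forcing, for zero forcing in digraphs, and for minimum imbalance (Corollary \ref{c:system} and Table \ref{tab}).
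\item An $O(\Delta n^\eps)$-approximation for power domination in graphs of maximum degree $\Delta\ge1$ (Section \ref{s:summary}).
\end{itemize}

Several tools are borrowed. Acyclic digraphs were used to model irreversible spreading in \cite{ABW}. Our fractional cuts are a linear form of the directed semimetrics of \cite{ACMM}, and we round them with Bourgain's random subsets \cite{Bourgain}. The alternative between decomposing a graph and enumerating a space of small dimension is modeled on \cite{ABS}. Lemma \ref{l:frame} is a standard ordered labeling argument; compare \cite{Ishikawa}.

\section{Forts, orientations, and cuts}\label{s:orient}

In this section we translate forcing into a problem about orientations and record how that problem behaves under cuts.

\begin{definition}
A \emph{forcing system} on a finite set $V$ has one \emph{rule} $(N_u,T_u)$ for each $u\in V$, where $T_u\subseteq N_u\subseteq V$. The rule fills $v$ if $v\in T_u$ and $v$ is the only unfilled element of $N_u$. A \emph{forcing set} is a set from which all of $V$ gets filled. A \emph{fort} is a nonempty set $F$ such that no rule has $N_u\cap F=\{v\}$ with $v\in T_u$.
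\end{definition}

Zero forcing is the case $N_u=N[u]$, $T_u=N(u)$. Theorem \ref{t:fort} holds for every system: no rule can be the first to fill an element of a fort, and the unfilled elements of a stalled process form a fort.

Let $H$ be a loopless multigraph and $\theta:V(H)\to\mathbb Q$. The \emph{defect} of an orientation $a$ of $H$ is $\sum_v|\ind_a(v)-\theta(v)|$, where $\ind_a$ denotes in-degree.

\begin{proposition}\label{p:encode}
Given a forcing system, form $H$ on $V\cup\{u':u\in V\}$ by joining $u'$ to each element of $T_u$ by one edge and to each element of $N_u\setminus T_u$ by two parallel edges. Put $\theta(v)=1$ for $v\in V$ and $\theta(u')=\deg(u')-1$. A forcing set of size $k$ gives an acyclic orientation of defect $2k$. An acyclic orientation of defect $D$ gives, in polynomial time, a forcing set of size at most $2D$.
\end{proposition}

\begin{proof}
List the forcing set first. Each time a rule $u$ fills an element $v$, append $u'$ and then $v$. Finally append the $k$ unused rules, and direct all edges forward. The $k$ initial elements and the $k$ unused rules contribute $1$ each to the defect, and the other vertices contribute $0$.

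Conversely, fix a topological order of an acyclic orientation of defect $D$. Let $S$ consist of those $v\in V$ that receive no arc from a vertex $u'$ of out-degree $1$. Each such $v$ has in-degree $0$ or receives an arc from a vertex of out-degree $j\ge2$. As $j\le2(j-1)$, we have $|S|\le2D$. Suppose a fort $F$ misses $S$. Let $v$ be its first element, and let $u'\to v$ be an arc with $u'$ of out-degree $1$. Parallel edges have the same direction, so $v\in T_u$. All other elements of $N_u$ precede $u'$, so $N_u\cap F=\{v\}$, a contradiction. Thus $S$ meets every fort.
\end{proof}

The rest of the paper is devoted to the next theorem.

\begin{theorem}\label{t:orient}
For every $\eps>0$ there is a deterministic polynomial-time algorithm that, given $\theta$ and a multigraph $H$ of order $N$, finds an acyclic orientation whose defect is within a factor $O(N^\eps)$ of the minimum over all acyclic orientations.
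\end{theorem}

With Proposition \ref{p:encode} it gives the following result, which contains Theorem \ref{t:main}.

\begin{corollary}\label{c:system}
For every $\eps>0$, a minimum forcing set of a forcing system on $n$ elements can be approximated within $O(n^\eps)$ in deterministic polynomial time.
\end{corollary}

Fix $H$ from now on. Orientations are restricted to induced subgraphs without change of name. For $X\subseteq V(H)$ and orientations $w,a$ of $H[X]$, put
\[
d_X(w,a)=\sum_{v\in X}|\ind_w(v)-\ind_a(v)|,
\]
with in-degrees taken in $H[X]$. For a set $P$, which we call a \emph{cut}, let $f^X_w(P)$ be the number of arcs of $w$ from $X\setminus P$ to $X\cap P$. We omit $X$ when it is clear. The \emph{cells} of a family of cuts are the nonempty regions of its Venn diagram in $X$.

Let $\Delta(w,a)$ be the set of arcs of $w$ that $a$ reverses. The \emph{excess} of a set of arcs at $v$ is its in-degree minus its out-degree there. Thus $d(w,a)$ is the total absolute excess of $\Delta(w,a)$.

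\begin{lemma}\label{l:cut}
Let $w,a$ be orientations of $H[X]$, let $P,P_1,\dots,P_L$ be cuts, and put $F=\sum_if_w(P_i)$.
\begin{enumerate}[$(1)$]
\item The numbers of arcs of $\Delta(w,a)$ entering and leaving $P$ differ by $|f_w(P)-f_a(P)|\le d(w,a)/2$.
\item If $Y_1,Y_2,\dots$ are pairwise disjoint and each is a union of cells of $P_1,\dots,P_L$, then $\sum_jd_{Y_j}(w,a)\le(L+1)d(w,a)+4F$.
\item The cells can be ordered so that at most $F$ arcs of $w$ go from a later cell to an earlier one.
\end{enumerate}
\end{lemma}

\begin{proof}
Both differences in (1) equal the total excess of $\Delta(w,a)$ on $P$, and the total excess on $X$ is zero. This proves (1). Hence at most $2f_w(P_i)+d(w,a)/2$ arcs of $\Delta(w,a)$ cross $P_i$. An arc with exactly one end in some $Y_j$ crosses some $P_i$, and deleting it raises the total absolute excess by at most $2$. This gives (2). For (3), order the cells lexicographically, with members of $P_i$ before nonmembers.
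\end{proof}

An \emph{instance} is a triple $(X,w,k)$, where $w$ orients $H[X]$ and $k>0$ is called the \emph{budget}. Weights on vertices are always nonnegative and are summed over sets.

\begin{definition}
A \emph{frame} of $(X,w,k)$ is a partition $(P,B,S)$ of $X$, with empty parts allowed. Its \emph{core} is $B$, its cuts are $P$ and $P\cup B$, and its \emph{leak} is $f_w(P)+f_w(P\cup B)$. A \emph{target} for the instance and weights $\mu$ is a frame together with an orientation $a$ of $H[X]$ that is acyclic on $B$ and satisfies
\[
f_a(P)=f_a(P\cup B)=0,\qquad d(w,a)\le k,\qquad \mu(X\setminus B)\le1 .
\]
\end{definition}

By Lemma \ref{l:cut}(1), the frame of a target has leak at most $k$. We write $x^+=\max\{x,0\}$.

\begin{lemma}\label{l:frame}
Given an instance and weights $\mu,\omega$, one can find in polynomial time a frame minimizing the \emph{value} $\mathrm{leak}/k+\mu(X\setminus B)+\omega(B)$.
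\end{lemma}

\begin{proof}
Subject to $0\le x_v\le y_v\le1$, minimize
\[
\frac1k\sum_{uv\in w}\big((x_v-x_u)^++(y_v-y_u)^+\big)+\sum_v\big(\mu(v)(1-y_v+x_v)+\omega(v)(y_v-x_v)\big).
\]
This is a linear program whose integral points are the frames. For uniform $\tau\in[0,1]$, the frame with cuts $\{x>\tau\}$ and $\{y>\tau\}$ has expected value equal to the objective. So the best threshold gives an optimal frame.
\end{proof}

\section{Fractional cuts and duality}\label{s:frac}

In this section we define the size of an instance, show how to predict the periods of a target, and turn a prediction into slabs.

We first fix the constants. Let $A$ be a positive integer, $\eps=1/A$ and $p=32A$. Let $t$ be an integer that is sufficiently large in terms of $A$, and put
\[
C=6(t+1),\qquad \beta=(19/20)^{t/4},\qquad r=t^{cA},
\]
where $c$ is a sufficiently large absolute integer. Next choose $\gamma>0$ so small that
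\[
\eta=6(r+2)\gamma,\qquad \eta_1=33(r+1)^2\eta,\qquad \eta_2=(rC+1)\eta_1
\]
satisfy $3\eta_2\le\beta^4$. In particular $\eta_1\le1/r$ and $(C+1)\eta\le1/25$. Finally let $R$ be sufficiently large in terms of all of these. \emph{Bounded} means bounded in terms of these constants, while $O(\cdot)$ hides only absolute constants. A \emph{labeling} of $X$ is a map $X\to\{0,\dots,r+1\}$. An orientation \emph{respects} a function on $X$ if every edge whose ends have different values points to the larger value.

\subsection{The size of an instance}

\begin{definition}
Let $m\ge0$ be an integer. A \emph{fractional cut of width $m$} for $(X,w,k)$ consists of a pseudometric $\sigma:X\times X\to[0,m]$ and a function $h:X\to[0,m]$ such that $|h(u)-h(v)|\le\sigma(u,v)$ for all $u,v$ and
\[
\sum_{uv\in w}\rho(u,v)\le mk,\qquad\text{where }\rho(u,v)=\sigma(u,v)+h(u)-h(v).
\]
Put $\Gamma=\sum_{(u,v)\in X\times X}e^{-\sigma(u,v)}$. Let $z$ be the minimum of $\Gamma\cdot(1+\gamma m/p)^p$ over all $m$ and all fractional cuts of width $m$. The \emph{size} of the instance is
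\[
s(X,w,k)=|X|^{3/2}z^{1/4}.
\]
For each nonempty instance fix a minimizer, and let $\sigma,h,m,\Gamma$ refer to it. The \emph{measure} of the instance is the probability distribution $\nu(v)=\Gamma^{-1}\sum_ue^{-\sigma(u,v)}$. The instance is \emph{dense} if $\Gamma\ge|X|^2/R$, and \emph{sparse} otherwise.
\end{definition}

The function $\rho$ is nonnegative and obeys the triangle inequality. Fractional cuts can be added, and their widths add. Writing $n=|X|$ and $s=s(X,w,k)$, we have $n\le\Gamma\le z\le n^2$, so $n\le s\le n^2$ and
\begin{equation}\label{e:m}
m\le(p/\gamma)(n^2/\Gamma)^{1/p}.
\end{equation}
Thus a minimizer is found by solving polynomially many convex programs (see also Remark \ref{r:precision}). Empty sets are ignored throughout and are given size and budget $0$.

\begin{lemma}\label{l:size}
Let $(X,w,k)$ be an instance.
\begin{enumerate}[$(1)$]
\item If $Y\subseteq X$ and $k'\ge k$, then $s(Y,w,k')\le\nu(Y)^{1/4}s$.
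\item Given an orientation $w'$ of $H[X]$ and disjoint sets $Y_i\subseteq X$, one can compute budgets $k_i$ with $\sum_ik_i\le2k+d(w,w')$ such that $(\sigma,h)$ restricts to a fractional cut of width $m$ for $(Y_i,w',k_i)$, and $s(Y_i,w',k_i)\le(|Y_i|/n)\,\nu(Y_i)^{1/4}s$.
\item If $f_w(P)\le k/2$, then the sum of $e^{-\sigma(u,v)}$ over the ordered pairs separated by $P$ is at most $2\gamma\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs inside $Y$ contribute at most $\nu(Y)\Gamma$ to $\Gamma$, so restricting $(\sigma,h)$ proves (1). For (2), note that
\[
\sum_{uv\in w'}\rho(u,v)-\sum_{uv\in w}\rho(u,v)=2\sum_vh(v)\big(\ind_w(v)-\ind_{w'}(v)\big)\le m\,d(w,w').
\]
Let $k_i$ be $k|Y_i|/n$ plus $1/m$ times the sum of $\rho$ over the arcs of $w'$ inside $Y_i$, omitting the second term if $m=0$. The bound on the size follows as in (1).

For (3), let $W$ be the sum in question. The indicator $h'$ of $X\setminus P$ and $\sigma'(u,v)=|h'(u)-h'(v)|$ form a fractional cut of width $1$. Adding it to $(\sigma,h)$ lowers $\Gamma$ by $(1-1/e)W$ and multiplies $(1+\gamma m/p)^p$ by at most $e^\gamma$. By minimality, $(1-1/e)W\le(1-e^{-\gamma})\Gamma\le\gamma\Gamma$.
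\end{proof}

\begin{lemma}\label{l:predict}
For a dense instance one can compute in polynomial time a list of labelings, of bounded length, with the following property. If $q$ is a labeling with $f_w(\{q\le j\})\le k/2$ for all $j$, then $\nu(g\ne q)\le\eta$ for some $g$ in the list.
\end{lemma}

\begin{proof}
Let $M$ be the symmetric matrix with entries $e^{-\sigma(u,v)}$, and put $\xi=\gamma/R$. Its Frobenius norm is at most $n$. So the eigenvectors with eigenvalues of absolute value at least $\xi n$ span a space $E$ of dimension at most $\xi^{-2}$. Take a $\xi n^{3/2}$-net, of bounded size, in the ball of radius $n^{3/2}$ in $E$. For a $0/1$ vector $x$, the vector $Mx$ has norm at most $n^{3/2}$ and lies within $\xi n^{3/2}$ of $E$. Hence some $y$ in the net satisfies $\|Mx-y\|_1\le2\xi n^2\le2\gamma\Gamma$. For each tuple $(y_0,\dots,y_{r+1})$ of net points, list a labeling $g$ in which $g(v)$ maximizes $y_j(v)$ over $j$.

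Given $q$, let $x_j$ be the indicator of $\{q=j\}$, and choose $y_j$ for $x_j$ as above. Put $b(v)=\sum_{j\ne q(v)}(Mx_j)(v)$ and $b'(v)=\sum_j|(Mx_j-y_j)(v)|$. If $g(v)\ne q(v)$, then $(Mx_{q(v)})(v)\le b(v)+b'(v)$, so $\Gamma\nu(v)\le2b(v)+b'(v)$. Lemma \ref{l:size}(3) gives $\sum_vb(v)\le2(r+1)\gamma\Gamma$, and $\sum_vb'(v)\le2(r+2)\gamma\Gamma$. Summing over $v$ finishes the proof.
\end{proof}

\subsection{From a prediction to slabs}

Making $r+1$ separate cuts would change the in-degrees by an amount of order $rk$. The next lemma uses duality to pay only $2k$.

\begin{lemma}\label{l:slice}
Given an instance and a labeling $g$, one can compute in polynomial time a labeling $\ell$ and an orientation $w'$ that respects $\ell$ and has $d(w,w')\le2k$, with the following property. If an orientation $a$ with $d(w,a)\le k$ respects a labeling $q$ with $\nu(g\ne q)\le\eta$, then $\nu(\ell\ne q)\le\eta_1$.
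\end{lemma}

\begin{proof}
Put $\lambda=k/(8(r+1)\eta)$ and $F_w(x)=\sum_{uv\in w}(x_u-x_v)^+$. By linear programming, find $x\in\R^X$ and $y\ge0$ minimizing
\[
\Psi(x,y)=F_w(x)+2ky+\lambda\sum_v\nu(v)\big(|x_v-g(v)|-y\big)^+ .
\]
A dual optimum consists of numbers $\varphi_{uv}\in[0,1]$ on the arcs of $w$ and $\zeta_v,\zeta'_v\ge0$ on the vertices. The dual constraint for $x_v$ says that $\varphi$ has excess $\zeta_v-\zeta'_v$ at $v$. The constraint for $y$ says that $\sum_v(\zeta_v+\zeta'_v)\le2k$. So $\varphi$ has total absolute excess at most $2k$. By complementary slackness, $\varphi_{uv}=1$ if $x_u>x_v$, and $\varphi_{uv}=0$ if $x_u<x_v$.

Minimizing the total absolute excess subject to these equalities and $0\le\varphi\le1$ is a minimum cost flow problem with integer data. Hence we can find such a $\varphi$ with values in $\{0,1\}$ and total absolute excess at most $2k$. Reverse the arcs with $\varphi_{uv}=1$ to get $w'$, and let $\ell(v)$ be the label nearest to $x_v$, breaking ties downward. Then $d(w,w')\le2k$, and $w'$ respects $x$ and therefore $\ell$.

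Let $a,q$ be as stated, and put $J=\lambda\sum_v\nu(v)|g(v)-q(v)|\le k/8$. We first show that $y\le1/4$. Let $x'_v$ be the median of $x_v-y$, $q(v)$ and $x_v+y$. On an arc $uv$ of $a$ we have $q(u)\le q(v)$. Since the median is monotone and commutes with translations, $x'_u-x'_v\le(x_u-x_v)^+$. Thus $F_a(x')\le F_a(x)$. Also
\[
F_w(x)-F_a(x)=\sum_vx_v\big(\ind_a(v)-\ind_w(v)\big),
\]
and the same holds for $x'$. As $|x'_v-x_v|\le y$, it follows that $F_w(x')\le F_w(x)+ky$. Finally, $|x'_v-q(v)|=(|x_v-q(v)|-y)^+$, so
\[
|x'_v-g(v)|\le\big(|x_v-g(v)|-y\big)^++2|g(v)-q(v)| .
\]
Therefore $\Psi(x',0)\le\Psi(x,y)-ky+2J$, and optimality gives $y\le1/4$.

If $\ell(v)\ne g(v)$, then $|x_v-g(v)|\ge1/2$. Using Lemma \ref{l:cut}(1),
\[
\frac\lambda4\,\nu(\ell\ne g)\le\Psi(x,y)\le\Psi(q,0)=\sum_{j=0}^rf_w(\{q\le j\})+J\le(r+1)k .
\]
So $\nu(\ell\ne g)\le32(r+1)^2\eta$, and $\nu(\ell\ne q)\le\eta_1$.
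\end{proof}

\section{Plans and operations on plans}\label{s:plans}

In this section we define the partial solutions returned by the recursion, show how to combine them, and dispose of sparse instances.

\begin{definition}
A \emph{plan} for $(X,w,k)$ consists of an ordered partition of $X$ into \emph{blocks} and an orientation $w'$ of $H[X]$ that directs all edges between blocks forward. Each block $Y$ with $|Y|>1$ has a budget $k_Y>0$ and a \emph{price} $\chi_Y\ge1$, and we require that
\begin{equation}\label{e:plan}
\sum_Y\frac{d_Y(w',a)+k_Y}{\chi_Y}\le d_X(w,a)+k\qquad\text{for every orientation $a$ of $H[X]$.}
\end{equation}
Singleton blocks are omitted from all such sums. The \emph{cost} of the plan is $d_X(w,w')$. The \emph{debt} of a block is $\chi_Y^A\,s(Y,w',k_Y)$, and the debt of a set of blocks, or of the plan, is the sum of their debts.
\end{definition}

Debt measures the work left inside the blocks. The \emph{trivial plan} has $w'=w$ and the single block $X$, with budget $k$ and price $1$. Its cost is $0$ and its debt is at most $s(X,w,k)$.

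Given a cut $P$, apply \eqref{e:plan} to the orientation obtained from $w$ by reversing the arcs that enter $P$. With Lemma \ref{l:cut}(1), this shows that every plan satisfies
\begin{equation}\label{e:plancut}
\sum_Y f^Y_{w'}(P)/\chi_Y\le f_w(P)+k/2 .
\end{equation}

\begin{lemma}[Substitution]\label{l:sub}
Take a plan for $(X,w,k)$ with orientation $w'$. For some of its blocks $Y$, take plans for $(Y,w',k'_Y)$, where $\sum_Yk'_Y/\chi_Y\le Lk$. Replacing these blocks by their plans gives a plan for $(X,w,k)$ whose cost is at most the sum of all the costs. A new block $Y'\subseteq Y$ gets price $(L+1)\chi_Y\chi_{Y'}$, and a block $Y$ that is not replaced gets price $(L+1)\chi_Y$.
\end{lemma}

\begin{proof}
Without the factor $L+1$, two applications of \eqref{e:plan} bound its new left side by $d(w,a)+k+Lk$. The bound on the cost is the triangle inequality.
\end{proof}

\begin{lemma}[Patching]\label{l:patch}
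Let $L\ge2$, and take at most $L$ cuts $P_j$ of $(X,w,k)$ with $f_w(P_j)\le Lk$. For at most $L$ indices $i$, let $W_i\subseteq B_i$ be unions of cells, with the $W_i$ pairwise disjoint, and let $\Pi_i$ be a plan for $(B_i,w,k_i)$, where $k_i\le Lk$. Put $W=\bigcup_iW_i$. Then one can compute a plan for $(W,w,k)$ such that
\begin{enumerate}[$(1)$]
\item its cost is at most $L^{O(1)}\big(k+\sum_i\cost\Pi_i\big)$;
\item each block lies in some $W_i$, and the debt of the blocks in $W_i$ is at most $L^{O(A)}$ times the debt of the blocks of $\Pi_i$ that meet $W_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the cells in $W$ by Lemma \ref{l:cut}(3), and direct the edges between them forward. This costs at most $2L^2k$. Inside a cell $T\subseteq W_i$, use the orientation $w_i$ of $\Pi_i$ and the blocks $Y\cap T$, where $Y$ runs through the blocks of $\Pi_i$ in order. Lemma \ref{l:cut}(2), applied in $B_i$, gives $\sum_{T\subseteq W_i}d_T(w,w_i)\le(L+1)\cost\Pi_i+4L^2k$. This proves (1).

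By Lemma \ref{l:size}(2), the pieces of a block $Y$ can be given budgets with sum at most $2k_Y$ so that their sizes have sum at most $s(Y,w_i,k_Y)$. Let $a$ orient $H[W]$, put $d=d_W(w,a)$, and extend $a$ to $H[X]$ by $w$. Then $d_X(w,a)=d$, so $d_{B_i}(w,a)\le(L+1)d+4L^2k$. For each $i$, Lemma \ref{l:cut}(2) inside $Y$, followed by \eqref{e:plan} and \eqref{e:plancut}, gives
\begin{align*}
\sum_{Y}\sum_{T\subseteq W_i}\frac{d_{Y\cap T}(w_i,a)+k_{Y\cap T}}{\chi_Y}
&\le\sum_Y\frac{(L+1)(d_Y(w_i,a)+k_Y)+4\sum_jf^Y_{w_i}(P_j)}{\chi_Y}\\
&\le(L+1)\big(d_{B_i}(w,a)+Lk\big)+6L^2k=O(L^3)(d+k).
\end{align*}
Summing over $i$ shows that \eqref{e:plan} holds if $Y\cap T$ gets a price of $O(L^4)\chi_Y$. This proves (2).
\end{proof}

\begin{lemma}\label{l:sparse}
For a sparse instance $(X,w,k)$ of size $s$, one can compute in polynomial time a plan of cost at most $ks^\eps$ and debt at most $\beta s$.
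\end{lemma}

\begin{proof}
Put $Q=n^2/\Gamma$. Then $R<Q\le n\le s$ and $m\ge1$. Balls and distances refer to $\sigma$. Call a vertex \emph{crowded} if its closed ball of radius $1/100$ has at least $n/Q^2$ vertices. Choose a maximal set of crowded vertices at pairwise distance more than $1/50$, and call them \emph{centers}. There are at most $Q^2$ centers, and every crowded vertex is within $1/50$ of one. Call a pair $(u,v)$ \emph{far} if $u$ is crowded and $\sigma(u,v)>1$.

Define a random cut $P$ as follows. Choose $y\in[0,m]$ uniformly. With probability $1/2$, let $P=\{h\le y\}$. Otherwise choose $\tau\in[1/10,1/5]$ and $j\in\{1,\dots,\lceil\log_2(4Q^2)\rceil\}$ uniformly. Call a center $x$ \emph{eligible} if $|h(x)-y|\le1/10$, and say that it \emph{covers} $v$ if $\rho(v,x)\le\tau$. Sample the eligible centers independently with probability $2^{-j}$, and let $P$ be the set of vertices covered by the sample. In either case an arc $uv$ enters $P$ with probability at most $10\rho(u,v)$; in the second case this follows from the triangle inequality for $\rho$. So $\mathbb Ef_w(P)\le10mk$.

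We claim that each far pair $(u,v)$ is separated with probability at least some $\alpha$ with $1/\alpha=O(m\log Q)$. If $|h(u)-h(v)|>1/10$, the first kind of cut suffices. Otherwise use the second kind, and condition on $|y-h(u)|\le1/20$, which has probability at least $1/(20m)$. A center within $1/50$ of $u$ is then eligible and covers $u$. No eligible center $x$ covers both $u$ and $v$, since that would give $\sigma(u,x)\le0.35$ and $\sigma(v,x)\le0.45$. Let $b\in[1,Q^2]$ be the number of eligible centers covering $u$ or $v$. When $2b\le2^j<4b$, exactly one of them is sampled with probability at least $3/16$. This proves the claim.

Given a nonempty set of far pairs, consider the fraction of them separated by $P$, minus $\alpha f_w(P)/(20mk)$. Its expectation is at least $\alpha/2$. We find a cut attaining this by trying the polynomially many distinct choices of $y,\tau,j$ and fixing the sample by conditional expectations. This cut separates at least an $\alpha/2$ fraction of the pairs and has $f_w(P)\le20mk/\alpha$. Repeat until at most $n^2/Q^2$ far pairs are unseparated. For some $L=O(m^2\log^2Q)$, we obtain at most $L$ cuts, each with $f_w\le Lk$.

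Take their cells as blocks, ordered by Lemma \ref{l:cut}(3), with $w$ inside each cell and budgets from Lemma \ref{l:size}(2). By Lemma \ref{l:cut}(2), this is a plan with all prices $6L^2$, and its cost is at most $2L^2k$. By \eqref{e:m}, $m^4\le(p/\gamma)^4Q^{\eps/8}$. As $R$ is large, $6L^2\le Q^{\eps/6}$, which bounds the cost as required.

The cells with at most $6\sqrt\Gamma$ vertices have total size at most $6n\sqrt\Gamma\le6Q^{-1/4}s$. Now let $Y$ be a larger cell. A ball of radius $1$ has at most $e\sqrt\Gamma$ vertices, since each pair in it contributes at least $e^{-2}$ to $\Gamma$. So a crowded $u\in Y$ has at least as many far partners in $Y$ as partners at distance at most $1/100$. Hence at most $2n^2/Q^2$ pairs in $Y$ are at distance at most $1/100$. Multiply $(\sigma,h)$ by $\lambda=\lceil200\ln Q\rceil$. On $Y$ this gives a fractional cut of width $\lambda m$ with
\[
\sum_{(u,v)\in Y\times Y}e^{-\lambda\sigma(u,v)}\le3n^2/Q^2=3\Gamma/Q .
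\]
Thus $Y$ has size at most $(|Y|/n)(3\lambda^p/Q)^{1/4}s$. The debt of the plan is therefore at most $Q^{1/6}\big(6+(3\lambda^p)^{1/4}\big)Q^{-1/4}s$, which is at most $\beta s$ because $R$ is large.
\end{proof}

\section{The approximation algorithm}\label{s:alg}

In this section we describe the recursion and deduce Theorem \ref{t:orient}. The next proposition is the main step.

\begin{proposition}\label{p:solve}
There is a polynomial-time algorithm that, given an instance $(X,w,k)$ of size $s$ and weights $\mu$, either fails or returns
\begin{enumerate}[$(1)$]
\item a frame of leak at most $Ck$ whose core $K$ has $\mu(X\setminus K)\le C$, and
\item a plan for $(K,w,k)$ of cost at most $7ks^\eps$ and debt at most $\beta s$.
\end{enumerate}
It does not fail if a target exists.
\end{proposition}

\begin{proof}
All recursive calls will have size at most $s/2$, so we may assume that they behave as stated.

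If $n<rR$, try all frames and all linear orders of the core, using singleton blocks. A target with core $B$ has $d_B(w,a)\le7k$ by Lemma \ref{l:cut}(2), so it yields a valid output. If the instance is sparse, return the frame with core $X$ and the plan from Lemma \ref{l:sparse}.

Assume now that the instance is dense and $n\ge rR$. Then $\nu(v)\le n/\Gamma\le1/r$ for every $v$. A \emph{guess} consists of a labeling $g$ from the list of Lemma \ref{l:predict} and nonnegative integers $i_1,\dots,i_r$ with sum at most $10r$. We run the following stages for each guess. We return the output of any guess that is not abandoned, and fail if there is none. The bounds on the output will not depend on the existence of a target.

\medskip\noindent\emph{Stage 1: solving the slabs.}
Apply Lemma \ref{l:slice} to $g$, obtaining $\ell$ and $w'$, and put $X_j=\{\ell=j\}$. Lemma \ref{l:size}(2) gives budgets for $X_1,\dots,X_r$ with sum at most $4k$. Add $i_jk/r$ to the $j$th of them and call the result $k_j$. Abandon the guess if $\nu(X_j)>3/r$ for some $1\le j\le r$. Otherwise the sizes $s_j=s(X_j,w',k_j)$ satisfy
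\begin{equation}\label{e:slabs}
s_j\le(3/r)^{1/4}s,\qquad\sum_js_j\le s,\qquad\sum_jk_j\le14k .
\end{equation}
For $1\le j\le r$, call the algorithm on $(X_j,w',k_j)$ with weights $\nu/\eta_1$, and abandon the guess if a call fails. Let $B_j$ be the returned cores and $U=X\setminus\bigcup_jB_j$. Apply Lemma \ref{l:frame} to $(X,w,k)$ with $\mu$ and with $\omega$ equal to $\nu/\eta_2$ on $U$ and $0$ elsewhere. Abandon the guess if the value exceeds $3$. Otherwise call the result the \emph{initial frame}, and denote its core by $B^0$.

We show that if a target $(P,B,S,a)$ exists, then some guess survives this stage. Divide a topological order of $a$ on $B$ into $r$ intervals, each of measure at most $2/r$. Let $q$ label these $1,\dots,r$, with $q=0$ on $P$ and $q=r+1$ on $S$. Then $a$ respects $q$. By Lemmas \ref{l:cut}(1), \ref{l:predict} and \ref{l:slice}, some $g$ gives $\nu(\ell\ne q)\le\eta_1$. In particular $\nu(X_j)\le3/r$ for $1\le j\le r$.

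In $X_j$ consider the frame $(\{q<j\},\{q=j\},\{q>j\})$. Let $a_j$ agree with $w'$ inside its first part and inside its last part, and with $a$ on all other edges of $H[X_j]$. We claim that
\begin{equation}\label{e:nine}
\sum_{j=1}^rd_{X_j}(w',a_j)\le3\,d(w',a)\le9k .
\end{equation}
Along an arc of $\Delta=\Delta(w',a)$, the label $\ell$ does not decrease and $q$ does not increase. So no arc of $\Delta$ enters $\{\ell<q\}$ or $\{\ell\le q\}$. By Lemma \ref{l:cut}(1), the set $\Delta'$ of arcs of $\Delta$ that leave one of these two sets has $|\Delta'|\le d(w',a)$. An arc of $\Delta$ with both ends in $\{\ell=q\}$ has $\ell$ equal at its two ends. Hence $\bigcup_j\Delta(w',a_j)$ consists of some arcs of $\Delta'$ together with all arcs of $\Delta\setminus\Delta'$ that meet the set $I=\{1\le\ell=q\le r\}$, and the latter arcs lie inside $I$. Its absolute excess at any vertex is therefore at most that of $\Delta$ plus the number of incident arcs of $\Delta'$. This proves \eqref{e:nine}.

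By \eqref{e:nine}, the numbers $i_j=\lceil r\,d_{X_j}(w',a_j)/k\rceil$ are allowed in a guess. For this guess every call has a target, so none fails. A vertex of $U\cap B$ either has $\ell\ne q$ or lies in $X_j\setminus B_j$ for some $1\le j\le r$. So $\nu(U\cap B)\le\eta_1+rC\eta_1=\eta_2$, the frame $(P,B,S)$ has value at most $3$, and the guess survives.

\medskip\noindent\emph{Stage 2: a first plan.}
For $0\le j\le r+1$ put $U_j=U\cap B^0\cap X_j$, and set $k_0=k_{r+1}=0$ and $B_0=B_{r+1}=\emptyset$. Since $\nu(U\cap B^0)\le3\eta_2\le\beta^4$, Lemma \ref{l:size}(2) gives budgets $u_j$ with $\sum_ju_j\le4k$ and $\sum_js(U_j,w',u_j)\le\beta s$. Let $\hat k_j$ be $k/r+k_j+u_j$ plus the leak under $w'$ of the initial frame restricted to $X_j$. By Lemma \ref{l:cut}(1), $\sum_j\hat k_j=O(k)$.

Apply Lemma \ref{l:patch} in $(X_j,w',\hat k_j)$ with $L=C$, using the cuts of the initial frame and of the frame returned for $X_j$, if any. On $B_j\cap B^0$ use the returned plan. On $U_j$ use the trivial plan with budget $u_j$, and on $X_j\setminus B^0$ use the trivial plan with budget $\hat k_j$. This gives a plan for $(X_j,w',\hat k_j)$.

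Since $w'$ respects $\ell$, Lemma \ref{l:cut}(2) gives $\sum_jd_{X_j}(w',a)\le(r+2)(d(w,a)+2k)$ for every orientation $a$. So $w'$ and the blocks $X_j$, with budgets $\hat k_j$ and prices $O(r)$, form a plan for $(X,w,k)$ of cost at most $2k$. Substitute the plans just built, using Lemma \ref{l:sub} with $L=1$. We obtain a plan $\Pi$ for $(X,w,k)$ in which every block lies inside or outside $B^0$. Let $D$ be the debt of the blocks inside $B^0$. By \eqref{e:slabs},
\begin{equation}\label{e:first}
\cost\Pi\le t^{O(1)}k\big(1+r^{-\eps/4}s^\eps\big),\qquad D\le(rt)^{O(A)}\beta s\le\sqrt\beta\,s .
\end{equation}
The last inequality holds because $r$ is polynomial in $t$ and $\beta$ is exponentially small in $t$.

\medskip\noindent\emph{Stage 3: reducing the debt.}
Let $w_1$ be the orientation of $\Pi$. From now on $Y$ runs over the blocks of $\Pi$ inside $B^0$ with $|Y|>1$, and $s_Y=s(Y,w_1,k_Y)$. Each $Y$ has a \emph{remainder} $U_Y$, initially $Y$, and a budget $b_Y$, initially $k_Y$. All these blocks start out \emph{active}. Put
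\[
\Phi=\sum_{Y\text{ active}}\chi_Y^A\,s(U_Y,w_1,b_Y),
\]
so initially $\Phi=D$. Perform $t$ rounds as follows, stopping early if no block is active.
\begin{enumerate}[(a)]
\item For each active $Y$, let $\pi_Y$ be its term of $\Phi$ divided by $\Phi$. Then add $200\chi_Y\pi_Yk$ to $b_Y$. If $(U_Y,w_1,b_Y)$ is now sparse, make $Y$ inactive. Otherwise let $\nu_Y$ be the measure of this instance. Put $\omega=\sum_{Y\text{ active}}\pi_Y\nu_Y$.
\item For each active $Y$ and each $g$ in the list of Lemma \ref{l:predict} for $(U_Y,w_1,b_Y)$, call the algorithm on $(Y,w_1,b_Y)$. Use weights equal to $\nu_Y/\eta$ on $\{g=1\}$ and $0$ elsewhere. Let $B_Y$ be a returned core maximizing $\nu_Y(B_Y)$, or the empty set if all calls fail.
\item If $\omega(\bigcup_YB_Y)\ge1/20$, \emph{keep} the frames and plans of the sets $B_Y$, and replace each active $U_Y$ by $U_Y\setminus B_Y$. Otherwise apply Lemma \ref{l:frame} to $(X,w,k)$ with $\mu$ and $10\omega$. Abandon the guess if the value exceeds $3$. If it does not, call the result a \emph{global frame}, and intersect each active $U_Y$ with its core. In either case, blocks with empty remainder become inactive.
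\end{enumerate}

After a round, the active remainders have total $\omega$-weight at most $19/20$. By Lemma \ref{l:size}(1) and concavity, the round multiplies $\Phi$ by at most
\[
\sum_{Y\text{ active}}\pi_Y\nu_Y(U_Y)^{1/4}\le(19/20)^{1/4}.
\]
So $\Phi\le\beta D$ at the end. Also, \eqref{e:plan} with $a=w$ gives $\sum_Yb_Y/\chi_Y\le(200t+1)k$.

We show that this stage abandons no guess if a target $(P,B,S,a)$ exists. By \eqref{e:plan}, $\sum_Yd_Y(w_1,a)/\chi_Y\le2k$. So in any round, the active blocks with $d_Y(w_1,a)>b_Y$ have total share $\sum\pi_Y\le1/100$. Let $Y$ be any other active block, and label $P,B,S$ by $0,1,2$. By Lemma \ref{l:cut}(1), both cuts of the target have $f_{w_1}\le b_Y/2$ in $Y$, and hence in $U_Y$. So some listed $g$ agrees with this labeling outside a set of $\nu_Y$-measure at most $\eta$. For that $g$, the restriction of the target to $Y$ is a target for the call in (b). Therefore $\nu_Y(B_Y)\ge\nu_Y(B)-(C+1)\eta$. If $\omega(\bigcup_YB_Y)<1/20$, it follows that
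\[
\omega(B)\le\frac1{20}+\frac1{100}+(C+1)\eta\le\frac1{10},
\]
so $(P,B,S)$ has value at most $3$ in (c).

\medskip\noindent\emph{Stage 4: the output.}
Let $(P^i,B^i,S^i)$ run over the initial frame and the global frames. There are at most $t+1$ of them. Return the frame with first part $\bigcup_iP^i$ and core $K=\bigcap_iB^i$. Its second cut is $\bigcup_iP^i\cup\bigcap_i(P^i\cup B^i)$. An arc entering a union or intersection of sets enters one of the sets. So the leak is at most $6(t+1)k=Ck$, and $\mu(X\setminus K)\le3(t+1)$. This proves (1).

For each $Y$, let $\hat b_Y$ be the final $b_Y$ plus the leaks under $w_1$ of the global frames restricted to $Y$. By \eqref{e:plancut}, $\sum_Y\hat b_Y/\chi_Y=O(tk)$. The set $Y\cap K$ is covered by the kept cores in $Y$ and the final remainder $U_Y$. All these sets are unions of cells of the cuts of the kept frames in $Y$ and the global frames. Assign each cell in $Y\cap K$ to one of the covering sets that contains it, and apply Lemma \ref{l:patch} in $(Y,w_1,\hat b_Y)$ with $L=C$ and the following plans:
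\begin{itemize}
\item on a kept core, its kept plan;
\item on $U_Y$, the trivial plan with budget $b_Y$ if $Y$ is active, and the plan of Lemma \ref{l:sparse} if $Y$ became inactive in (a);
\item on $Y\setminus K$, the trivial plan with budget $\hat b_Y$.
\end{itemize}
Each kept plan, and the plan of Lemma \ref{l:sparse}, has cost at most $7b_Ys_Y^\eps$ and debt at most $\beta s_Y$. Substitute the resulting plans into $\Pi$ by Lemma \ref{l:sub} with $L=O(t)$. Finally, restrict to $K$ by Lemma \ref{l:patch}, using $L=C$, the cuts of the frames $(P^i,B^i,S^i)$, and the single pair $K\subseteq X$. Return this plan.

Only blocks that meet $K$ contribute to its debt, which is therefore at most
\[
t^{O(A)}\big((t+1)\beta D+\Phi\big)\le t^{O(A)}\beta^{3/2}s\le\beta s .
\]
Since $\chi_Y^As_Y\le D$, we have $\chi_Ys_Y^\eps\le D^\eps$, so $\sum_Y\hat b_Ys_Y^\eps\le O(tk)D^\eps$. Using \eqref{e:first} and $s\ge n\ge r$, the cost is at most
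\[
t^{O(1)}\Big(k+\cost\Pi+\sum_Y\hat b_Ys_Y^\eps\Big)\le t^{O(1)}\big(r^{-\eps/4}+\beta^{\eps/2}\big)ks^\eps .
\]
Here $r^{-\eps/4}=t^{-c/4}$, and the exponent $O(1)$ does not depend on $c$. So the cost is at most $7ks^\eps$ for our choice of $c$ and $t$. This proves (2).

\medskip\noindent\emph{Running time.}
By \eqref{e:slabs}, \eqref{e:first} and Lemma \ref{l:size}(1), every recursive call has size at most $s/2$. The numbers of guesses, rounds and listed labelings are bounded, and $\sum_Ys_Y\le D\le s$. So the sizes of the recursive calls have sum at most $\Lambda s$ for a bounded $\Lambda$. Sizes are at least $1$, so there are at most $\Lambda^js$ calls at depth $j$, and the depth is at most $\log_2s\le2\log_2N$. Thus there are polynomially many calls, and each does polynomial work of its own.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:orient}]
Let $\opt(X,w)$ be the minimum of $d_X(w,a)$ over acyclic orientations $a$. We claim that, given an instance of size $s$, we can find an acyclic orientation $a'$ with
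\begin{equation}\label{e:final}
d(w,a')\le28\big(\opt(X,w)+k\big)s^\eps .
\end{equation}
Write $o=\opt(X,w)$. Run Proposition \ref{p:solve} with all weights equal to $C+1$ and budgets $k,2k,4k,\dots$, until it does not fail. This happens at a budget $k'\le k+2o$. The weights force the core to be $X$. We obtain a plan for $(X,w,k')$, with orientation $w'$, of cost at most $14(o+k)s^\eps$ and debt at most $\beta s$. Treat each instance $(Y,w',k_Y)$ with $|Y|>1$ recursively. These have total size at most $\beta s$, so the recursion takes polynomial time, and the resulting orientation is acyclic. Apply \eqref{e:plan} to an optimal acyclic orientation. By induction, the additional distance is at most
\[
28\sum_Y\big(\opt(Y,w')+k_Y\big)\,s(Y,w',k_Y)^\eps\le28(o+k')(\beta s)^\eps\le84\beta^\eps(o+k)s^\eps .
\]
As $t$ is large, $\beta^\eps\le1/6$, and \eqref{e:final} follows.

Now let $D^*$ be the least defect of an acyclic orientation of $H$. By minimum cost flow, find an orientation $w$ of least defect among all orientations. Then $\opt(V(H),w)\le2D^*$. If $w$ is acyclic, return it. Otherwise $\opt(V(H),w)\ge1$, because for acyclic $a$ the set $\Delta(w,a)$ is nonempty and acyclic, and so has nonzero excess somewhere. Apply \eqref{e:final} with $k=1$. Since $s\le N^2$, the result has defect at most $D^*+112N^{2/A}D^*$. As $A$ is arbitrary, the theorem follows.
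\end{proof}

\begin{remark}\label{r:precision}
We have described the numerical steps as exact. A minimizing fractional cut can be replaced by a feasible rational one whose objective has exponentially small relative error, found by the ellipsoid method \cite{GLS}. The measures and the net in Lemma \ref{l:predict} can be computed to the same precision, and budgets can be rounded up. Lemmas \ref{l:size}(3) and \ref{l:predict} have slack in their constants. The other estimates acquire factors close to $1$, a bounded number of times in each call, and these are absorbed in the slack of Stage 4 and Lemma \ref{l:sparse}. Each use of Lemma \ref{l:size}(2) divides a budget by at most $N$, and both recursions have depth $O(\log N)$. So all numbers have polynomially many bits.
\end{remark}

\section{Concluding remarks}\label{s:conclude}

In this section we list the problems to which the algorithm applies and state some open questions.

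\subsection{Summary of approximation ratios}\label{s:summary}

The first three rows of Table \ref{tab} are instances of Corollary \ref{c:system}. The \emph{imbalance} of a vertex ordering \cite{Biedl} is the sum over all vertices of the absolute difference between the numbers of earlier and later neighbors. It is twice the defect for $\theta=\deg/2$. A set $S$ is \emph{power dominating} if $N[S]$ is a zero forcing set. Every zero forcing set is power dominating, and $\Z(G)\le(\Delta+1)|S|$ for every power dominating set $S$ in a graph of maximum degree $\Delta$. This gives the last row.

\begin{table}[h!]
\centering
\begin{tabular}{lll}
\toprule
Problem & Encoding & Ratio\\
\midrule
zero forcing & $N_u=N[u]$, $T_u=N(u)$ & $O(n^\eps)$\\
skew zero forcing & $N_u=T_u=N(u)$ & $O(n^\eps)$\\
zero forcing in digraphs & $N_u=N^+[u]$, $T_u=N^+(u)$ & $O(n^\eps)$\\
minimum imbalance & $\theta=\deg/2$ & $O(n^\eps)$\\
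power domination & via zero forcing & $O(\Delta n^\eps)$\\
\bottomrule
\end{tabular}
\caption{Ratios achievable in polynomial time for every fixed $\eps>0$.}\label{tab}
\end{table}

\subsection{Open questions}

Theorem \ref{t:main} answers Question \ref{q:main}, but it does not determine the best ratio below the polynomial scale.

\begin{question}
Can $\Z(G)$ be approximated within a polylogarithmic factor in polynomial or quasi-polynomial time?
\end{question}

When $\Z(G)$ is very small compared with $n$, the guarantee from Theorem \ref{t:old} is still better than ours. The degree of our running time also grows quickly as $\eps$ decreases.

\begin{question}
Can a zero forcing set of size $O(\Z(G)^{1+\eps})$ be found in polynomial time? Can the ratio $O(n^\eps)$ be achieved with a running time whose degree does not depend on $\eps$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Aazami} A.~Aazami. \emph{Hardness results and approximation algorithms for some problems on graphs}. PhD thesis, University of Waterloo, 2008.

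\bibitem{AS} A.~Aazami and M.~D. Stilp. Approximation algorithms and hardness for domination with propagation. arXiv:0710.2139.

\bibitem{ABW} E.~Ackerman, O.~Ben-Zwi, and G.~Wolfovitz. Combinatorial model and bounds for target set selection. \emph{Theoret. Comput. Sci.} 411 (2010), 4017--4022.

\bibitem{ACMM} A.~Agarwal, M.~Charikar, K.~Makarychev, and Y.~Makarychev. $O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion, and directed cut problems. \emph{Proc. STOC} (2005), 573--581.

\bibitem{aim} AIM Minimum Rank -- Special Graphs Work Group. Zero forcing sets and the minimum rank of graphs. \emph{Linear Algebra Appl.} 428 (2008), 1628--1648.

\bibitem{ABS} S.~Arora, B.~Barak, and D.~Steurer. Subexponential algorithms for unique games and related problems. \emph{J. ACM} 62 (2015), Article 42.

\bibitem{param} F.~Barioli, W.~Barrett, S.~M. Fallat, H.~T. Hall, L.~Hogben, B.~Shader, P.~van den Driessche, and H.~van der Holst. Parameters related to tree-width, zero forcing, and maximum nullity of a graph. \emph{J. Graph Theory} 72 (2013), 146--177.

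\bibitem{Biedl} T.~Biedl, T.~Chan, Y.~Ganjali, M.~T. Hajiaghayi, and D.~R. Wood. Balanced vertex-orderings of graphs. \emph{Discrete Appl. Math.} 148 (2005), 27--48.

\bibitem{Bourgain} J.~Bourgain. On Lipschitz embedding of finite metric spaces in Hilbert space. \emph{Israel J. Math.} 52 (1985), 46--52.

\bibitem{BFH} B.~Brimkov, C.~C. Fast, and I.~V. Hicks. Computational approaches for zero forcing and related problems. \emph{European J. Oper. Res.} 273 (2019), 889--903.

\bibitem{CJMZ} B.~Cameron, J.~Janssen, R.~Mathew, and Z.~Zhang. An approximation algorithm for zero forcing. arXiv:2402.08866.

\bibitem{CHKMS} T.~R. Cameron, L.~Hogben, F.~H.~J. Kenter, S.~A. Mojallal, and H.~Schuerger. Forts, (fractional) zero forcing, and Cartesian products of graphs. arXiv preprint, October 2023.

\bibitem{FHL} U.~Feige, M.~T. Hajiaghayi, and J.~R. Lee. Improved approximation algorithms for minimum weight vertex separators. \emph{SIAM J. Comput.} 38 (2008), 629--657.

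\bibitem{GHN} M.~G\"ottlicher, L.~Hofmann, and C.~Niederbudde. From FPT to W[P]: Classifying zero forcing, power domination and their variants. arXiv:2609.29966.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{Ishikawa} H.~Ishikawa. Exact optimization for Markov random fields with convex priors. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 25 (2003), 1333--1336.

\bibitem{MZC} N.~Monshizadeh, S.~Zhang, and M.~K. Camlibel. Zero forcing sets and controllability of dynamical systems defined on graphs. \emph{IEEE Trans. Automat. Control} 59 (2014), 2562--2567.

\end{thebibliography}

\end{document}
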